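\documentclass[aps,pra,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lc}{\mathrm{LC}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbone}{\mathbbm{1}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\ser}{\caS_{\caE_r}}

\begin{document}

\title{Optimal local certification of high-dimensional entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of certifying that a bipartite pure state has Schmidt number larger than $r$ is governed by its separation probability. For general states, this probability has been known only within a factor of two under local operations and classical communication (LOCC). We show that one-way LOCC comes within the optimal factor $1+1/r$ of the best entangling measurement for every state. It incurs no loss when the Schmidt spectrum has a small gap after the $r$th coefficient, and a gap of the same order is necessary. We then determine the separation probability exactly for a broad class of highly entangled states. Under both LOCC and separable operations it equals $(r+1)\gamma$, where $\gamma$ is a water-filling function of the Schmidt coefficients, and one three-step protocol is optimal for all small $r$ at once. With high probability, the formula applies to Haar-random states of comparable local dimensions for $r$ up to order $d^{1/5}$. It reveals a correction of relative order $d^{-2/5}$ that homogeneous strategies miss.
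\end{abstract}

\maketitle

\section{Introduction}

High-dimensional entanglement (HDE) raises the capacity and the noise tolerance of many quantum protocols \cite{Erhard20}. Its standard quantifier is the Schmidt number \cite{Terhal00}. To rely on a source of HDE, one has to certify this number from few samples, using measurements that distant parties can perform \cite{Friis19}.

Available tools include fidelity witnesses \cite{Bavaresco18}, optimized hypothesis tests \cite{Hu21}, and recent schemes with few or simple measurements \cite{Yi26,Goel26}. Building on quantum state verification (QSV) \cite{Hayashi06,PLM18}, Wu, Li, and Zhu \cite{WLZ} expressed the sample cost through a \emph{separation probability}. They computed it for maximally entangled states and, under separable operations, for two qubits. For general pure states they obtained bounds that agree within a factor of two. Their upper bounds come from strategies designed for QSV, and their lower bound for general states ignores locality. The optimum under local operations and classical communication (LOCC) was thus left open, even to leading order for typical states.

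Here we sharpen these results in three ways. First, we lower the upper bound for every bipartite pure state, which reduces the factor two to $1+1/r$ when states of Schmidt number $r$ are to be excluded. Second, we identify, up to a factor of three in a spectral gap, when LOCC is as good as an entangling measurement. Third, we find the exact separation probability and an optimal protocol for a class of states that contains almost all pure states of large and comparable local dimensions. To our knowledge, no exact value was known for typical high-dimensional states.

Section~\ref{sec:pre} fixes the notation and recalls earlier bounds. Section~\ref{sec:oneway} treats one-way strategies, Sec.~\ref{sec:exact} presents the exact formula, and Sec.~\ref{sec:sum} concludes. Proofs are given in the appendices.

\section{\label{sec:pre}Preliminaries}

\subsection{Schmidt number and separation probabilities}

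The target state is
\begin{equation}
|\Psi\>=\sum_{j=0}^{d-1}\psi_j|jj\>,\qquad \psi_j=\sqrt{s_j},
\end{equation}
with $s_0\geq\dots\geq s_{d-1}>0$. We write $\Psi=|\Psi\>\<\Psi|$, $x_+=\max\{x,0\}$, and
\begin{equation}
F_r=\sum_{j<r}s_j,\qquad \caE_r(\Psi)=1-F_r .
\end{equation}
Throughout, $1\leq r\leq d-1$. The monotone $\caE_r$ \cite{Vidal99} extends to mixed states by the convex roof. Let $\ser(E)$ be the set of states with $\caE_r\leq E$. Then $\caS_r=\ser(0)$ consists of the states of Schmidt number at most $r$.

A verification operator satisfies $0\leq\Omega\leq\bbone$ and $\Omega|\Psi\>=|\Psi\>$. Its separation probability against a set $\caS$ is \cite{WLZ}
\begin{equation}
P_\Omega(\Psi,\caS)=\max_{\sigma\in\caS}\tr(\Omega\sigma).
\end{equation}
Significance level $\delta$ is reached after $\lceil\ln\delta/\ln P_\Omega\rceil$ tests. Optimizing over tests $\{\Omega,\bbone-\Omega\}$ realized by LOCC or by separable operations defines $P_\lc$ and $P_\sep$. For the sets above, these quantities depend only on the nonzero Schmidt coefficients \cite[Proposition~15]{WLZ}. We therefore take both local dimensions equal to $d$.

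\subsection{Known bounds}

For $p,e\in[0,1]$ define
\begin{equation}
\Theta(p,e)=\sin^2\min\Bigl\{\frac{\pi}{2},\,\arcsin\sqrt p+\arcsin\sqrt e\Bigr\}.
\end{equation}
Suppose $0\leq E<\caE_r(\Psi)$. The largest fidelity of $\Psi$ with $\caS=\ser(E)$ is $f_r=\Theta(F_r,E)$ \cite[Proposition~3]{WLZ}, so $f_r=F_r$ when $E=0$. This is the separation probability of the entangling test $\Omega=\Psi$, which is optimal when locality is not imposed.

Theorem~3 of Ref.~\cite{WLZ} states that
\begin{equation}\label{eq:old}
f_r\leq P_\sep\leq P_\lc\leq\frac{f_r+\bar s}{1+\bar s}\leq\frac{2f_r}{1+s_0},
\end{equation}
where $\bar s=(s_0+s_1)/2$. It also shows that the best separable strategy that is \emph{homogeneous}, meaning a combination of $\Psi$ and $\bbone$, achieves
\begin{equation}\label{eq:hom}
P_\sep^{\mathrm H}=\frac{f_r+\sqrt{s_0s_1}}{1+\sqrt{s_0s_1}}.
\end{equation}
For maximally entangled states, $P_\lc=P_\sep=(df_r+1)/(d+1)$ \cite[Theorem~1]{WLZ}. For Haar-random states, the means of $P_\lc(\Psi,\caS_r)$ and $P_\sep(\Psi,\caS_r)$ lie between $(r+1)/(d+1)$ and $4(r+1)/(d+1)$ \cite[Theorem~4]{WLZ}.

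\section{\label{sec:oneway}Certification with one-way communication}

\subsection{A bound for all bipartite pure states}

For $w\geq0$ consider
\begin{equation}\label{eq:Omegaw}
\Omega(w)=\frac{\Psi+\sum_{j\neq k}s_j|jk\>\<jk|+w\sum_j|jj\>\<jj|}{1+w}.
\end{equation}
Li, Han, and Zhu \cite{LHZ19} realized this family by local projective measurements and one-way communication; see also Refs.~\cite{Nathanson10,Yu19,Wang19}. With probability $w/(1+w)$ the parties compare outcomes in the Schmidt basis. Otherwise Bob measures in a random unbiased basis, and Alice tests for the conditional state.

The best weight for QSV is $w=s_0$. For HDE certification we use the smaller weight
\begin{equation}\label{eq:wr}
w_r=\Bigl[s_r-\frac{F_{r-1}}{2}\Bigl(1-\frac{s_r}{s_{r-1}}\Bigr)\Bigr]_+\leq s_r ,
\end{equation}
where $F_0=0$. The following theorem is proved in Appendix~\ref{app:one}.

\begin{theorem}\label{thm:one}
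Suppose $0\leq E<\caE_r(\Psi)$ and $\caS=\ser(E)$. Then
\begin{align}
f_r&\leq P_\sep(\Psi,\caS)\leq P_\lc(\Psi,\caS)\leq P_{\Omega(w_r)}(\Psi,\caS)\nonumber\\
&\leq\frac{f_r+w_r}{1+w_r}\leq\frac{f_r+s_r}{1+s_r}<\Bigl(1+\frac1r\Bigr)f_r .
\end{align}
In particular,
\begin{equation}\label{eq:inter}
F_r\leq P_\lc(\Psi,\caS_r)\leq\frac{F_{r+1}}{1+s_r}.
\end{equation}
\end{theorem}

By Eq.~\eqref{eq:inter}, locality costs less than one additional Schmidt coefficient. The bound $(f_r+s_r)/(1+s_r)$ is exact for every maximally entangled state. Letting $d\to\infty$ for these states with $E=0$ shows that the factor $1+1/r$ cannot be reduced.

Since $s_r\leq\sqrt{s_0s_1}\leq\bar s$, the new bound is never weaker than Eq.~\eqref{eq:old}. Unless $s_0=s_r$, it is strictly below Eq.~\eqref{eq:hom}. A one-way test then outperforms every homogeneous separable strategy.

\subsection{When locality costs nothing}

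The gap after the $r$ largest coefficients is measured by
\begin{equation}
G_r=\frac{F_r(s_{r-1}-s_r)}{(s_{r-1}+s_r)^2}.
\end{equation}
The next theorem is proved in Appendix~\ref{app:gap}.

\begin{theorem}\label{thm:gap}
(i) If $G_r\geq1$, or more generally if $w_r=0$, then one-way LOCC attains the unrestricted optimum:
\begin{equation}
P_\lc(\Psi,\ser(E))=f_r,\quad 0\leq E<\caE_r(\Psi).
\end{equation}
(ii) If $G_r<1/3$, then $P_\sep(\Psi,\caS_r)>F_r$.

\noindent(iii) If $\psi_1\leq(\sqrt2-1)\psi_0$, then $P_\lc(\Psi,\caS_1)=s_0$.
\end{theorem}

As an example, take $r=2$ and the spectrum with $s_0=s_1=1/4$ and six coefficients $1/12$. Then $w_2=0$ and $P_\lc(\Psi,\caS_2)=1/2$, whereas Eqs.~\eqref{eq:old} and \eqref{eq:hom} both give $3/5$. For a truncated two-mode squeezed state, $s_j\propto q^j$, we have $w_r=0$ whenever $q^{r-1}\leq1/3$.

Part (iii) covers $r=1$, where the hypothesis of (i) never holds. It settles the LOCC optimum for $\cos\theta|00\>+\sin\theta|11\>$ with $\theta\leq\pi/8$. Reference~\cite{WLZ} settled it for $\theta\gtrsim0.591$.

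\section{\label{sec:exact}Exact separation probabilities}

\subsection{A water-filling formula}

We now turn to states with many nearly equal leading coefficients, for which locality does matter. Define
\begin{equation}\label{eq:gammar}
\gamma_r=\min_{t\geq0}\Bigl[t^2+\frac1r\sum_j(\psi_j-t)_+^2\Bigr],\qquad\gamma=\gamma_1 .
\end{equation}
These numbers give a lower bound that takes locality into account. It is proved in Appendix~\ref{app:gap}.

\begin{proposition}\label{pro:low}
Every bipartite pure state satisfies $P_\sep(\Psi,\caS_r)\geq(r+1)\gamma_r$.
\end{proposition}

Let $\tau$ be the minimizer in Eq.~\eqref{eq:gammar} for $r=1$, and put $v_j=(\psi_j-\tau)_+$. Stationarity gives
\begin{equation}\label{eq:stat}
\tau=\sum_jv_j,\qquad\gamma=\tau^2+\sum_jv_j^2=\sum_j\psi_jv_j .
\end{equation}
If $m$ denotes the number of positive $v_j$, then
\begin{equation}
\gamma=\sum_{j<m}s_j-\frac{1}{m+1}\Bigl(\sum_{j<m}\sqrt{s_j}\Bigr)^2 .
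\end{equation}
Let $\ell$ be the number of indices with $v_j\geq v_0/2$. Our main result is proved in Appendices~\ref{app:low} and~\ref{app:up}.

\begin{theorem}\label{thm:exact}
(i) If $r=1$ or $\ell\geq7000r^2$, then $P_\sep(\Psi,\caS_r)\geq(r+1)\gamma$.

\noindent(ii) Suppose that, for some $0<\eta<1$,
\begin{equation}\label{eq:cond}
\sum_{k:\,s_k\leq(1-\eta)\tau^2}\!\!s_k\geq\eta,\quad
\frac{v_0}{\tau}\leq\frac{\eta^4}{30},\quad m\gamma\leq\frac{\eta^2}{30}.
\end{equation}
Then a single three-step LOCC strategy $\Omega$ satisfies $P_\Omega(\Psi,\caS_r)\leq(r+1)\gamma$ for all $r$.

When both hypotheses hold,
\begin{equation}\label{eq:exact}
P_\lc(\Psi,\caS_r)=P_\sep(\Psi,\caS_r)=(r+1)\gamma .
\end{equation}
\end{theorem}

In words, Eq.~\eqref{eq:cond} asks that many coefficients lie just above the water level, that they carry little weight, and that a fixed weight lie well below the level. Equation~\eqref{eq:exact} says that such a state is exactly as hard to certify as a maximally entangled state of effective dimension $1/\gamma-1$. The lower bound uses only the positivity of the partial transpose (PPT) of $\Omega$, so PPT tests do no better.

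The protocol has the three-step form introduced by Owari and Hayashi \cite{Owari08} and used for two qubits by Wang and Hayashi \cite{Wang19}. Alice applies a diagonal filter, Bob measures, and Alice tests for the conditional state. The new ingredient is the filter. Its most likely outcomes cut the leading amplitudes down to $\tau$. The excess goes to rare outcomes, which are padded with randomly selected small Schmidt components.

\subsection{Haar-random states}

For a Haar-random state with local dimensions $d\leq d_B$, set $c=d/d_B$ and
\begin{equation}\label{eq:vartheta}
\vartheta=\left[\frac{15\pi c^{3/4}}{8\sqrt2\,(1+\sqrt c)\,d}\right]^{2/5}.
\end{equation}
The following theorem is proved in Appendix~\ref{app:haar}.

\begin{theorem}\label{thm:haar}
There is an absolute constant $c_0>0$ with the following property. Fix $K\geq1$ and $D>0$, and let $d\leq d_B\leq Kd$ with $d$ sufficiently large. With probability at least $1-d^{-D}$, Eq.~\eqref{eq:exact} holds for all $r\leq c_0d^{1/5}$, and
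\begin{equation}\label{eq:haar}
\gamma=\frac{(1+\sqrt c)^2}{d}\Bigl[1-\frac{10}{7}\vartheta+O\bigl(d^{-3/5}\bigr)\Bigr].
\end{equation}
On the same event, Eq.~\eqref{eq:exact} fails for $r\geq5/\vartheta$.
\end{theorem}

Since separation probabilities are at most one, their means obey the same expansion. For $d_B=d$ and $r\leq c_0d^{1/5}$, both $\bbE P_\lc(\Psi,\caS_r)$ and $\bbE P_\sep(\Psi,\caS_r)$ equal
\begin{equation}
\frac{4(r+1)}{d}\bigl[1-Cd^{-2/5}+O(d^{-3/5})\bigr],
\end{equation}
with $C=\frac{10}{7}\bigl(\frac{15\pi}{16\sqrt2}\bigr)^{2/5}\approx1.92$. The upper end of the interval in Ref.~\cite{WLZ} is therefore the true leading term. For fixed $r$, Eq.~\eqref{eq:hom} has the same leading term but no correction of order $d^{-2/5}$. For $r>c_0d^{1/5}$, Theorem~\ref{thm:one} determines the separation probability up to a factor $1+O(d^{-1/5})$.

\section{\label{sec:sum}Summary}

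We showed that one-way LOCC certifies HDE in any bipartite pure state within the optimal factor $1+1/r$ of the unrestricted separation probability, and we located the spectral gap at which this loss disappears. For typical high-dimensional states and small $r$ we found the exact optimum, which is the same for LOCC, separable, and PPT tests.

Theorems~\ref{thm:one} and~\ref{thm:gap} are effective in every dimension. The constants in Theorem~\ref{thm:exact} are not optimized, and its hypotheses require very large dimensions. We have not found a formula for all states and all $r$. In particular, it remains open where between the scales $d^{1/5}$ and $d^{2/5}$ Eq.~\eqref{eq:exact} ceases to hold for random states.

\onecolumngrid
\appendix

\bigskip
In the appendices, a matrix $X$ is identified with the vector $|X\>=\sum_{jk}X_{jk}|jk\>$, whose Schmidt rank is the rank of $X$. We write $\<A,M\>=\sum_{jk}A_{jk}M_{jk}$, and $1[\cdot]$ denotes an indicator. Auxiliary symbols are local to each proof.

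\section{\label{app:one}Proof of Theorem~\ref{thm:one}}

Put $F=F_r$, $w=w_r$, $c_j=(s_j-w)_+$, and
\begin{equation}
T=\Psi+\sum_{j\neq k}c_j|jk\>\<jk| .
\end{equation}
Then $0\leq T\leq\bbone$ and $(1+w)\Omega(w)\leq T+w\bbone$. It suffices to prove $\tr(T\sigma)\leq f_r$ on $\ser(E)$, because the remaining inequalities follow from Eq.~\eqref{eq:old} and $w\leq s_r\leq F/r\leq f_r/r$. Note that $c_j<F$. Indeed, $s_0<F$ if $r\geq2$, and $w=s_1>0$ if $r=1$.

Let $X$ have rank at most $r$ and $\tr X^\dagger X=1$. Put $n_j=\sum_k|X_{jk}|^2$ and $p_j=|X_{jj}|^2/n_j$, with $p_j=0$ if $n_j=0$. There is a projector $\Pi$ of rank $r$ with $X=X\Pi$, and the Cauchy--Schwarz inequality gives $|X_{jj}|^2\leq n_j\Pi_{jj}$. Hence $0\leq p_j\leq1$ and $\sum_jp_j\leq r$. Define
\begin{equation}
g_j(p)=\frac{s_jp}{F-c_j(1-p)},\qquad\Gamma=\sum_jg_j(p_j).
\end{equation}
A second application of Cauchy--Schwarz yields
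\begin{equation}\label{eq:CS}
\<X|T|X\>=\Bigl|\sum_j\psi_jX_{jj}\Bigr|^2+\sum_jc_j(1-p_j)n_j
\leq\Gamma\sum_jn_j[F-c_j(1-p_j)]+\sum_jc_j(1-p_j)n_j .
\end{equation}

We claim that $\Gamma\leq1$. Let $\mu=s_r/(F-s_r+w)$. For $j\geq r$ we have $g_j(p)\leq\mu p$. For $j<r$ we have $c_j=s_j-w$ and
\begin{equation}
g_j'(1)=\frac{s_j(F-s_j+w)}{F^2}\geq\frac{s_{r-1}(F-s_{r-1}+w)}{F^2}\geq\mu .
\end{equation}
The first inequality is trivial for $j=r-1$ and otherwise follows from $s_j+s_{r-1}\leq F$. The second holds because, by Eq.~\eqref{eq:wr},
\begin{equation}
(F-s_{r-1}+w)(F-s_r+w)\geq F(F_{r-1}-s_r+2w)\geq\frac{F^2s_r}{s_{r-1}} .
\end{equation}
Since $g_j$ is concave on $[0,1]$, it follows that $g_j(p)\leq s_j/F-\mu(1-p)$ for $j<r$. Summing over all $j$ gives $\Gamma\leq1+\mu(\sum_jp_j-r)\leq1$. By Eq.~\eqref{eq:CS}, $\<X|T|X\>\leq F$.

Now let $|\Upsilon\>$ be any pure state with $\caE_r(\Upsilon)=e$. Its normalized truncation $|\Upsilon'\>$ to the $r$ leading Schmidt terms has overlap $\sqrt{1-e}$ with $|\Upsilon\>$. The measurement $\{T,\bbone-T\}$ cannot decrease fidelity, so
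\begin{equation}
\arcsin\sqrt{\<\Upsilon|T|\Upsilon\>}\leq\arcsin\sqrt{\<\Upsilon'|T|\Upsilon'\>}+\arcsin\sqrt e .
\end{equation}
Thus $\<\Upsilon|T|\Upsilon\>\leq\Theta(F,e)$. The function $\Theta(F,e)$ equals $F+e-2Fe+2\sqrt{F(1-F)e(1-e)}$ for $e\leq1-F$ and equals one afterwards, so it is concave and nondecreasing in $e$. Applying Jensen's inequality to the pure-state decompositions of $\sigma\in\ser(E)$ gives $\tr(T\sigma)\leq\Theta(F,E)=f_r$. \qed

\section{\label{app:gap}Proofs of Theorem~\ref{thm:gap} and Proposition~\ref{pro:low}}

For a positive semidefinite matrix $X$, define the real symmetric matrix $M(X)$ by
\begin{equation}
M(X)_{jj}=X_{jj}^2,\qquad M(X)_{jk}=X_{jj}X_{kk}+|X_{jk}|^2\quad(j\neq k).
\end{equation}
All our lower bounds rest on the next lemma. It applies to separable tests because separable operators are PPT.

\begin{lemma}\label{lem:ppt}
Let $\Omega$ be a PPT verification operator and $A_{jk}=\operatorname{Re}\<jj|\Omega|kk\>$. Then $A-\psi\psi^{T}$ is positive semidefinite. For every positive semidefinite $X$ of rank at most $r$,
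\begin{equation}\label{eq:ppt}
\<A,M(X)\>\leq P_\Omega(\Psi,\caS_r)\tr X^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\Omega\geq\Psi$. Let $B_{jk}=\<jk|\Omega|jk\>$. Positivity of the partial transpose on the vector $|jk\>-|kj\>$ gives $B_{jk}+B_{kj}\geq2A_{jk}$. Averaging over diagonal unitaries $U$, we obtain
\begin{equation}
\bbE\<UXU^\dagger|\Omega|UXU^\dagger\>=\sum_{jk}A_{jk}X_{jj}X_{kk}+\sum_{j\neq k}B_{jk}|X_{jk}|^2\geq\<A,M(X)\>.
\end{equation}
The left side is at most $P_\Omega(\Psi,\caS_r)\tr X^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(i) The condition $w_r=0$ is equivalent to $F_r(s_{r-1}-s_r)\geq s_{r-1}(s_{r-1}+s_r)$, which follows from $G_r\geq1$. Now apply Theorem~\ref{thm:one}.

(ii) Separable verification operators form a compact set, so the optimum is attained. Suppose some such $\Omega$ has $P_\Omega(\Psi,\caS_r)=F=F_r$. Put $j=r-1$, $k=r$, $\Delta=s_j-s_k$, and $C=A-\psi\psi^T$. Let $x=(\psi_0,\dots,\psi_{r-1},0,\dots,0)^T$. Equation~\eqref{eq:ppt} with $X=\diag(x)$ gives $F^2+x^TCx\leq F^2$. Hence $Cx=0$ and $Ax=F\psi$.

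Replace the block of $\diag(x)$ on the indices $j,k$ by $\psi_j\left(\begin{smallmatrix}1&t\\t&t^2\end{smallmatrix}\right)$. The rank remains $r$, and Eq.~\eqref{eq:ppt} becomes
\begin{equation}
F^2+2t^2(F\psi_j\psi_k+s_jA_{jk})\leq F(F+2s_jt^2)+O(t^4).
\end{equation}
Therefore $-C_{jk}\geq\psi_j\psi_k-F(1-\psi_k/\psi_j)$.

Next take $X=\diag(x+z)$, where $z=\psi_ke_k-\psi_je_j$ and $e_j$ is the $j$th unit vector. Equation~\eqref{eq:ppt} gives $z^TCz\leq\Delta(F-\Delta)$. Positivity of $C$ on $\psi_ke_k+\psi_je_j$ gives $z^TCz\geq-4\psi_j\psi_kC_{jk}$. Combining the three inequalities,
\begin{equation}
(s_j+s_k)^2=4s_js_k+\Delta^2\leq F\Delta+4F\psi_k(\psi_j-\psi_k)\leq3F\Delta .
\end{equation}
Thus $G_r\geq1/3$.

(iii) Average $\Omega(0)$ over the two directions of communication, as in Ref.~\cite{LHZ19}. This gives the local strategy $\Psi+\frac12\sum_{j\neq k}(s_j+s_k)|jk\>\<jk|$. Consider a product state whose local amplitudes have moduli $x_j$ and $y_j$. Using $2x_jy_jx_ky_k\leq x_j^2y_k^2+x_k^2y_j^2$, its passing probability is at most
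\begin{equation}
\sum_js_jx_j^2y_j^2+\sum_{j\neq k}\frac{(\psi_j+\psi_k)^2}{2}x_j^2y_k^2\leq\max\Bigl\{s_0,\frac{(\psi_0+\psi_1)^2}{2}\Bigr\}=s_0 .
\end{equation}
This matches the lower bound $F_1=s_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:low}]
Let $t$ be the minimizer in Eq.~\eqref{eq:gammar} and $u_j=(\psi_j-t)_+$. Then $\|u\|_1=rt$, so $\psi\cdot u=r\gamma_r$ and $\|u\|_1^2+r\|u\|_2^2=r^2\gamma_r$.

Let $X=GG^\dagger$, where $G$ has $r$ independent complex Gaussian columns with covariance $\diag(u)$. For $r=1$ this is the Gaussian ensemble underlying the Scrooge distribution \cite{Jozsa94}. The Gaussian moments give
\begin{equation}
\bbE M(X)=r(r+1)uu^T,\qquad\bbE\tr X^2=r\|u\|_1^2+r^2\|u\|_2^2=r^3\gamma_r .
\end{equation}
By Lemma~\ref{lem:ppt}, $r^3\gamma_rP_\Omega(\Psi,\caS_r)\geq r(r+1)(\psi\cdot u)^2=r^3(r+1)\gamma_r^2$.
\end{proof}

\section{\label{app:low}Proof of Theorem~\ref{thm:exact}(i)}

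The case $r=1$ is Proposition~\ref{pro:low}. For $r\geq2$ the Gaussian ensemble loses a little because the nonzero eigenvalues of $X$ are unequal. We replace it by an ensemble of projectors whose matrix $M$ has the same form.

Restrict all vectors and matrices to the $m$ indices with $v_j>0$. Let $\caK$ be the convex cone generated by the matrices $M(\Pi)$, where $\Pi$ is a projector of rank $r$. Let $J$ be the matrix of ones. The generators form a compact set and satisfy $\<I+J,M(\Pi)\>=r(r+1)$, so $\caK$ is closed.

\begin{lemma}\label{lem:cone}
If $r\geq2$ and $\ell\geq7000r^2$, then $vv^T\in\caK$.
\end{lemma}

Assume the lemma. By Eq.~\eqref{eq:ppt}, the inequality $(r+1)\<A,M\>\leq P_\Omega(\Psi,\caS_r)\<I+J,M\>$ holds for the generators, and hence throughout $\caK$. For $M=vv^T$, Eq.~\eqref{eq:stat} gives $\<I+J,M\>=\gamma$ and $\<A,M\>\geq(\psi\cdot v)^2=\gamma^2$. Thus $P_\Omega(\Psi,\caS_r)\geq(r+1)\gamma$, as required.

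\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Set $n=128r+2$, $\delta=1/(128r)$, and $a=2v_0$. Call a vector $y$ \emph{admissible} if $0\leq y_j\leq\min\{a,4v_j\}$ for all $j$ and at least $n$ of its entries equal $a$. Define $Q(y)$ by $Q_{jj}=y_j^2$ and $Q_{jk}=(1+1/r)y_jy_k$ for $j\neq k$.

\emph{Step 1.} We show that for each admissible $y$ there are numbers $\epsilon_j,\epsilon_j'\in[0,\delta]$ such that $Q(y)-N(y)\in\caK$, where
\begin{equation}\label{eq:N}
N(y)_{jj}=-\epsilon_j'y_j^2,\qquad N(y)_{jk}=(1+1/r)\min\{\epsilon_j,\epsilon_k\}\,y_jy_k\quad(j\neq k).
\end{equation}

For this step, relabel the entries as $a=y_1=\dots=y_n\geq y_{n+1}\geq\dots\geq y_m$. Put $Y_k=\sum_{j\leq k}y_j$ and $\varrho=(r-1)/(r+1)$. For $k\geq n$, let $t_k=y_k/Y_{k-1}\leq1/(n-1)$. We construct random $k\times r$ matrices $G_k$ with $G_k^\dagger G_k=(Y_k/r)I$. Then $X_k=G_kG_k^\dagger$ is a multiple of a rank-$r$ projector. The construction will also ensure $\bbE(X_k)_{jj}=y_j$.

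Let $G_n$ consist of $r$ columns of the unitary $n\times n$ Fourier matrix, multiplied by $\sqrt{na/r}$, with the rows permuted at random. Then $(X_n)_{jj}=a$ and $\sum_k|(X_n)_{jk}|^2=na^2/r$. By symmetry,
\begin{equation}
\bbE M(X_n)_{jk}=a^2+a^2\frac{n-r}{r(n-1)}=(1+1/r)(1-\varrho t_n)a^2\quad(j\neq k).
\end{equation}
For $k>n$, draw an independent uniformly random unit vector $u\in\mathbb{C}^r$ and put
\begin{equation}
G_k=\begin{pmatrix}G_{k-1}Z^{1/2}\\ \sqrt{y_k}\,u^\dagger\end{pmatrix},\qquad Z=(1+t_k)I-rt_kuu^\dagger .
\end{equation}
Here $Z\geq0$ because $(r-1)t_k\leq1$. Moreover, $G_k^\dagger G_k=(Y_k/r)I$ and $\bbE Z=I$, so both required properties persist.

On the symmetric subspace of $\mathbb{C}^r\otimes\mathbb{C}^r$, the operator $\bbE(uu^\dagger)^{\otimes2}$ equals $2/[r(r+1)]$. Hence $\bbE Z^{\otimes2}$ equals $1+\varrho t_k^2$ there. Each old entry of $M$ is a quadratic form of $Z^{\otimes2}$ in a symmetrized product of two rows of $G_{k-1}$. Its mean is therefore multiplied by $1+\varrho t_k^2$. The new diagonal entry is $y_k^2$. Since $Zu=[1-(r-1)t_k]u$, the new off-diagonal entries satisfy
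\begin{equation}
\bbE M(X_k)_{jk}=y_jy_k\Bigl[1+\frac{1-(r-1)t_k}{r}\Bigr]=(1+1/r)(1-\varrho t_k)y_jy_k\quad(j<k).
\end{equation}

For $k\geq n$, define $\kappa_k=\prod_{i>k}(1+\varrho t_i^2)$ and $\beta_k=\kappa_k(1-\varrho t_k)$. For $k<n$, put $\kappa_k=\kappa_n$ and $\beta_k=\beta_n$. We have shown that
\begin{equation}
\bbE M(X_m)_{kk}=\kappa_ky_k^2,\qquad\bbE M(X_m)_{jk}=(1+1/r)\beta_ky_jy_k\quad(j<k).
\end{equation}
The ordering of $y$ gives $t_{k+1}\leq t_k/(1+t_k)$, and so $t_k\geq t_{k+1}+t_{k+1}^2$. Consequently $(1+\varrho t_{k+1}^2)(1-\varrho t_k)\leq1-\varrho t_{k+1}$, that is, $\beta_k\leq\beta_{k+1}$. It follows that $1-\delta\leq\beta_k\leq1$ and $1\leq\kappa_k\leq(n-1)/(n-2)=1+\delta$. Taking $\epsilon_k=1-\beta_k$ and $\epsilon_k'=\kappa_k-1$ completes Step~1.

\emph{Step 2.} We show that for each admissible $z$ there is a finitely supported random admissible vector $y$ with
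\begin{equation}\label{eq:EQ}
\bbE Q(y)=(1+1/r)vv^T+N(z).
\end{equation}
Let $\epsilon_j,\epsilon_j'$ be the numbers associated with $z$. It suffices to arrange
\begin{equation}\label{eq:moments}
\bbE y=v,\qquad\operatorname{Cov}(y_j,y_k)=\min\{\epsilon_j,\epsilon_k\}z_jz_k\quad(j\neq k),\qquad\Var y_j=\frac{v_j^2}{r}-\epsilon_j'z_j^2 .
\end{equation}
Take independent uniform signs $\xi,\xi_j$ and an independent uniform $U\in[0,1]$. For parameters $0\leq\sigma_j\leq v_j/\sqrt r$, put
\begin{equation}
y_j'=v_j+\xi\sqrt\delta\,z_j1[\epsilon_j>\delta U]+\sigma_j\xi_j .
\end{equation}
This vector has the required means and off-diagonal covariances. Since $4\sqrt\delta+1/\sqrt r\leq1/4+1/\sqrt2<0.96$, it satisfies $0.04v_j\leq y_j'\leq2v_j$.

To create $n$ entries equal to $a$, consider the pool of $\ell$ indices with $v_j\geq v_0/2$. Independently choose a subset $\Lambda$ that is either the whole pool or a uniformly random $n$-element subset of it. Weight these two cases so that $\Pr(j\notin\Lambda)=\bar p:=(\ell-n-1)/(\ell-1)$ for $j$ in the pool. This is possible because $\bar p\leq(\ell-n)/\ell$. For distinct $j,k$ in the pool, we then have $\Pr(j,k\notin\Lambda)=\bar p^{\,2}$.

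Let $\chi_j=1[j\notin\Lambda]/\bar p$ in the pool and $\chi_j=1$ elsewhere. The $\chi_j$ are uncorrelated with mean one. In the pool their variance is
\begin{equation}
\omega=\frac1{\bar p}-1=\frac{n}{\ell-n-1}\leq\frac1{50r}\leq0.01 .
\end{equation}
Define $y_j=a-\chi_j(a-y_j')$. Outside the pool, $y_j=y_j'$. In the pool, $a\leq4v_j$, and so $a\geq y_j\geq y_j'-4\omega v_j\geq0$, with $y_j=a$ on $\Lambda$. Hence $y$ is admissible. Its means and off-diagonal covariances are those of $y'$.

Finally, $\Var y_j$ is a continuous function of $\sigma_j$ alone. At $\sigma_j=v_j/\sqrt r$ it is at least $v_j^2/r$. At $\sigma_j=0$ it is at most
\begin{equation}
16(\delta+\omega)v_j^2\leq\Bigl(\frac1r-16\delta\Bigr)v_j^2\leq\frac{v_j^2}{r}-\epsilon_j'z_j^2 .
\end{equation}
An intermediate value of $\sigma_j$ gives Eq.~\eqref{eq:moments}.

\emph{Step 3.} Let $H$ be a symmetric matrix with $\<H,M\>\geq0$ for all $M\in\caK$. Let $\mu$ be the infimum of $\<H,N(y)\>$ over the nonempty set of admissible $y$. It is finite by Eq.~\eqref{eq:N}. Steps~1 and~2 give, for every admissible $z$,
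\begin{equation}
(1+1/r)\,v^THv+\<H,N(z)\>=\bbE\<H,Q(y)\>\geq\bbE\<H,N(y)\>\geq\mu .
\end{equation}
Taking the infimum over $z$ yields $v^THv\geq0$. Since $\caK$ is a closed convex cone, the separation theorem gives $vv^T\in\caK$.
\end{proof}

\section{\label{app:up}Proof of Theorem~\ref{thm:exact}(ii)}

\subsection{Three-step strategies}

\begin{lemma}\label{lem:plan}
Let $(\alpha,b)$ be a finitely supported random pair with $b\in\mathbb{R}_{\geq0}^d$, and let $x\in\mathbb{R}_{\geq0}^d$ be a function of $\alpha$. Suppose that
\begin{equation}\label{eq:plan}
\bbE x=\psi,\qquad\bbE[b_j\mid\alpha]=1[x_j>0],\qquad\sum_j\psi_jx_jb_j=1\ \text{ always},
\end{equation}
and that
\begin{equation}\label{eq:B}
B_{jk}:=\bbE[x_j^2b_jb_k]\leq\gamma(1+\delta_{jk})\quad\text{for all }j,k .
\end{equation}
Then a three-step LOCC strategy achieves $P_\Omega(\Psi,\caS_r)\leq(r+1)\gamma$ for all $r$.
\end{lemma}

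\begin{proof}
Alice measures with the Kraus operators $\diag\bigl(\sqrt{\Pr(\alpha)x_j/\psi_j}\,\bigr)$ and announces $\alpha$. Let $\zeta$ range over the $3^d$ vectors of cube roots of unity. Bob measures with the effects
\begin{equation}
3^{-d}\Pr(b\mid\alpha)\,|\beta\>\<\beta|,\qquad|\beta\>=\sum_j\sqrt{b_j}\,\zeta_j|j\>.
\end{equation}
They sum to the projector onto the coordinates with $x_j>0$, and the complementary outcome is rejected. Given $(b,\zeta)$, Alice accepts if her system passes the projection onto $\sum_j\sqrt{\psi_jx_jb_j}\,\bar\zeta_j|j\>$. This is a unit vector, and it is her conditional state when the input is $|\Psi\>$. Hence the target always passes.

The accepted effects sum to $\Omega=\bbE\bigl[|\varphi\>\<\varphi|\otimes|\beta\>\<\beta|\bigr]$, where $|\varphi\>=\sum_jx_j\sqrt{b_j}\,\bar\zeta_j|j\>$ and $\zeta$ is uniform. Averaging over $\zeta$ gives
\begin{equation}
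\<X|\Omega|X\>=\bbE\Bigl|\sum_jx_jb_jX_{jj}\Bigr|^2+\sum_{j\neq k}B_{jk}|X_{jk}|^2 .
\end{equation}
Since $0\leq\bbE[x_jb_jx_kb_k]\leq(B_{jk}+B_{kj})/2$, Eq.~\eqref{eq:B} implies
\begin{equation}
\<X|\Omega|X\>\leq\gamma\Bigl[\Bigl(\sum_j|X_{jj}|\Bigr)^2+\tr X^\dagger X\Bigr].
\end{equation}
The sum $\sum_j|X_{jj}|$ is at most the trace norm of $X$. For rank at most $r$, the trace norm is at most $(r\tr X^\dagger X)^{1/2}$, which proves the claim.
\end{proof}

\subsection{Construction}

Let $S=\{j:v_j>0\}$ and $R=\{k:s_k\leq(1-\eta)\tau^2\}$. Put $W=\sum_{k\in R}s_k\geq\eta$ and $L=\lceil4+10/\eta\rceil\leq15/\eta$.

\emph{Partners.} Call $j\in S$ \emph{light} if $v_j<\tau/(2m)$, and \emph{heavy} otherwise. We assign to each light $j$ a heavy partner $\iota(j)$ such that
\begin{equation}
\nu_i:=\sum_{j:\,\iota(j)=i}v_j\leq v_i\quad\text{for every heavy }i .
\end{equation}
A greedy assignment succeeds. If it stopped early, every heavy $i$ would have $v_i<\nu_i+\tau/(2m)$. With $m_{\mathrm l}$ light and $m_{\mathrm h}$ heavy indices, this would give $\tau=\sum_jv_j<(2m_{\mathrm l}+m_{\mathrm h})\tau/(2m)\leq\tau$, a contradiction.

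\emph{Alice's outcome outside $R$.} The outcome $\alpha$ consists of a type and a set $C$ defined below. The type fixes the entries of $x$ outside $R$ as follows; entries not listed are zero.
\begin{equation}\label{eq:types}
\begin{array}{l|l|l}
\text{type}&\text{probability}&\text{entries}\\ \hline
*&\tau^2/\gamma&x_j=\gamma\min\{\psi_j,\tau\}/\tau^2\ \text{ for all }j\notin R\\
\text{heavy }i&v_i(v_i-\nu_i)/\gamma&x_i=\gamma/v_i\\
\text{light }j,\ i=\iota(j)\ &v_j(v_i+v_j)/\gamma\ &x_i=x_j=\gamma/(v_i+v_j)
\end{array}
\end{equation}
By Eq.~\eqref{eq:stat}, the probabilities sum to one, and $\bbE x_j=\min\{\psi_j,\tau\}+v_j=\psi_j$ for $j\notin R$. We call the types other than $*$ \emph{rare}. Their total probability is
\begin{equation}
q=\frac{1}{\gamma}\sum_jv_j^2\leq\frac{v_0}{\tau}\leq\frac{\eta^4}{30}.
\end{equation}

Let $h=1-\sum_{j\notin R}\psi_jx_j$, so that $\bbE h=W$. For a rare type, $0\leq1-h\leq\gamma(1+4m)<1$. The value $h_*$ for type $*$ therefore satisfies
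\begin{equation}\label{eq:h}
\eta/2\leq W-q\leq(1-q)h_*\leq W .
\end{equation}

\emph{Alice's outcome on $R$.} Partition $[0,1)$ into intervals $I_k$ of length $s_k/W$, where $k\in R$. Also partition it into $L$ equal cells. Since $s_k/W\leq\gamma/\eta\leq1/L$, each $I_k$ is contained in two adjacent cells.

For a rare type, let $C$ be a uniformly random cell. For type $*$, let $C$ be the complement of four cyclically consecutive cells, chosen uniformly. For $k\in R$, put
\begin{equation}
\chi_k=\frac{|C\cap I_k|}{|C|\,|I_k|},\qquad x_k=\frac{h\psi_k\chi_k}{W}.
\end{equation}
Given the type, $\chi_k$ has mean one, and $\sum_{k\in R}s_k\chi_k=W$ always. Hence $\bbE x=\psi$ and $\sum_j\psi_jx_j=1$. Conditional on the type, we also have
\begin{equation}\label{eq:chi}
\text{rare:}\quad\Pr(\chi_k>0)\leq\frac2L,\quad\bbE\chi_k^2\leq L;\qquad\quad
*:\quad\Pr(\chi_k>0)\leq1-\frac3L,\quad\bbE\chi_k^2\leq\frac{L}{L-4}.
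\end{equation}

\emph{Bob's outcome.} For a rare type, take $b_j=1[x_j>0]$. For type $*$, draw independent uniform signs $\xi_j$ for the light indices and put
\begin{equation}
b_j=1+\xi_j\sqrt{\frac{v_{\iota(j)}}{v_{\iota(j)}+v_j}}\quad(j\text{ light}),\qquad
b_i=1-\sum_{j:\,\iota(j)=i}\frac{v_j}{v_i}(b_j-1)\quad(i\text{ heavy}).
\end{equation}
These numbers lie in $[0,2]$ and satisfy $\sum_{j\in S}v_j(b_j-1)=0$. Thus
\begin{equation}
\Delta:=\sum_{j\in S}\psi_jx_j(b_j-1)=\gamma\sum_{j\in S}(b_j-1),\qquad\frac{|\Delta|}{h_*}\leq\frac{2m\gamma}{\eta}\leq\frac1L .
\end{equation}
Put $b_j=1$ for $j\notin S\cup R$, and $b_k=(1-\Delta/h_*)1[\chi_k>0]$ for $k\in R$. All conditions in Eq.~\eqref{eq:plan} now hold. In addition, $b_k\leq1+1/L$ on $R$.

\subsection{Verification of Eq.~\eqref{eq:B}}

For $j\notin R$, the probability of type $*$ times the corresponding value of $x_j^2$ is at most $\gamma$, with equality on $S$. There are four cases.

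(a) Let $j,k\in S$. For a light $j$ with partner $i$, Eq.~\eqref{eq:types} gives
\begin{align}
\frac{B_{ij}}{\gamma}=\frac{B_{ji}}{\gamma}&=\Bigl(1-\frac{v_j}{v_i+v_j}\Bigr)+\frac{v_j}{v_i+v_j}=1,\\
\frac{B_{jj}}{\gamma}&=\Bigl(1+\frac{v_i}{v_i+v_j}\Bigr)+\frac{v_j}{v_i+v_j}=2 .
\end{align}
For a heavy $i$,
\begin{equation}
\frac{B_{ii}}{\gamma}=\Bigl(1+\sum_{j:\,\iota(j)=i}\frac{v_j^2}{v_i(v_i+v_j)}\Bigr)+\sum_{j:\,\iota(j)=i}\frac{v_j}{v_i+v_j}+\frac{v_i-\nu_i}{v_i}=2 .
\end{equation}
In each line the bracket is the contribution of type $*$. In particular, the rare types contribute at most $\gamma$ to any $\bbE x_j^2$ with $j\notin R$. For every other pair $j\neq k$ in $S$, only type $*$ contributes and $b_j,b_k$ are uncorrelated, so $B_{jk}=\gamma$.

(b) Let $j,k\notin R$, with at least one of them outside $S$. Only type $*$ contributes, and one of $b_j,b_k$ equals one. Hence $B_{jk}\leq\gamma$.

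(c) Let $j\notin R$ and $k\in R$. By Eq.~\eqref{eq:chi} and the observation in (a),
\begin{equation}
B_{jk}\leq\gamma\Bigl(1+\frac1L\Bigr)\Bigl(1-\frac3L\Bigr)+\frac{2\gamma}{L}\leq\gamma .
\end{equation}

(d) Let $j\in R$, with $k$ arbitrary. We use $b_j\leq1+1/L$, $\bbE[b_k\mid\alpha]\leq1$, $1-q=\tau^2/\gamma$, and $s_j\leq(1-\eta)\tau^2$. Equations~\eqref{eq:h} and \eqref{eq:chi} then give
\begin{equation}
B_{jk}\leq\frac{s_j}{1-q}\,\frac{L+1}{L-4}+\frac{qLs_j}{W^2}\leq(1-\eta)\gamma\Bigl(1+\frac\eta2+\frac\eta2\Bigr)\leq\gamma .
\end{equation}

Lemma~\ref{lem:plan} now completes the proof. \qed

\section{\label{app:haar}Proof of Theorem~\ref{thm:haar}}

We may write $s_j=\lambda_j/\sum_k\lambda_k$, where $\lambda_0\geq\dots\geq\lambda_{d-1}$ are the eigenvalues of $GG^\dagger/d_B$ and $G$ is a $d\times d_B$ standard complex Gaussian matrix. Let $\lambda_\pm=(1\pm\sqrt c)^2$. Define the Marchenko--Pastur quantiles $\bar\lambda_j$ by
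\begin{equation}
\int_{\bar\lambda_j}^{\lambda_+}\frac{\sqrt{(\lambda_+-x)(x-\lambda_-)}}{2\pi cx}\,dx=\frac{j+1}{d}.
\end{equation}
We use the following form of eigenvalue rigidity \cite[Theorem~2.10]{BEKYY}. For fixed $K,\varepsilon,D'>0$ and large $d$, with probability at least $1-d^{-D'}$,
\begin{equation}
|\lambda_j-\bar\lambda_j|\leq d^{\varepsilon-2/3}(j+1)^{-1/3}\quad\text{for all }j\leq d/2 .
\end{equation}
Take $\varepsilon=1/15$. By the standard tail bound for $\chi^2$ variables, we may also assume $\sum_k\lambda_k=d[1+O(d^{-3/5})]$. Both events hold together with probability at least $1-d^{-D}$. The rest of the argument is deterministic, and implied constants depend only on $K$.

In the variable $u$ defined by $x=\lambda_+(1-u)^2$, the density above is
\begin{equation}
\kappa\sqrt u\,[1+O(u)],\qquad\kappa=\frac{2\sqrt2\,(1+\sqrt c)}{\pi c^{3/4}}.
\end{equation}
Equation~\eqref{eq:vartheta} reads $\kappa d\,\vartheta^{5/2}=15/4$. Put $m_0=\frac23\kappa d\,\vartheta^{3/2}=5/(2\vartheta)$ and $\psi_*=\sqrt{\lambda_+/d}$. Then
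\begin{equation}\label{eq:edge}
\frac{\psi_j}{\psi_*}=1-\vartheta\Bigl(\frac{j}{m_0}\Bigr)^{2/3}+O(d^{-3/5})\qquad(j\leq2m_0).
\end{equation}
For $y\in[1/2,3/2]$, only these indices can have $\psi_j>\psi_*(1-y\vartheta)$, because $2^{2/3}>3/2$. Comparing the sum with an integral gives
\begin{equation}
\sum_j\Bigl[\frac{\psi_j}{\psi_*}-(1-y\vartheta)\Bigr]_+=\vartheta m_0\int_0^{y^{3/2}}(y-x^{2/3})\,dx+O(d^{-1/5})=y^{5/2}+O(d^{-1/5}).
\end{equation}
The equation $\tau=\sum_j(\psi_j-\tau)_+$ has a unique solution, which therefore corresponds to $y=1+O(d^{-1/5})$. Hence
\begin{equation}\label{eq:tau}
\frac{\tau}{\psi_*}=1-\vartheta+O(d^{-3/5}),\qquad
\frac{v_j}{\psi_*}=\vartheta\Bigl[1-\Bigl(\frac j{m_0}\Bigr)^{2/3}\Bigr]_++O(d^{-3/5}).
\end{equation}
It follows that $m=[1+o(1)]m_0$ and $\ell=[2^{-3/2}+o(1)]m_0$. Moreover,
\begin{equation}
\frac{1}{\psi_*^2}\sum_jv_j^2=\vartheta^2m_0\int_0^1(1-x^{2/3})^2dx+O(d^{-3/5})=\frac47\vartheta+O(d^{-3/5}).
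\end{equation}
Inserting this and Eq.~\eqref{eq:tau} into $\gamma=\tau^2+\sum_jv_j^2$ proves Eq.~\eqref{eq:haar}.

It remains to check the hypotheses of Theorem~\ref{thm:exact}. There is $\eta'>0$, depending only on $K$, such that $\eta'\leq\bar\lambda_j\leq(1-\eta')\lambda_+$ for $d/4\leq j\leq d/2$. These indices give the first condition in Eq.~\eqref{eq:cond} with $\eta=\eta'/8$. The other two conditions hold for large $d$, since $v_0/\tau=O(d^{-2/5})$ and $m\gamma=O(d^{-3/5})$. As $c\leq1$, we have $m_0\geq d^{2/5}$. Thus $\ell\geq7000r^2$ whenever $r\leq c_0d^{1/5}$, for a sufficiently small absolute constant $c_0$. This proves Eq.~\eqref{eq:exact}.

Finally, $F_{r+1}/(r+1)$ is nonincreasing in $r$. For $r\geq2m_0=5/\vartheta$, Eq.~\eqref{eq:edge} therefore gives
\begin{equation}
\frac{F_{r+1}}{r+1}\leq\psi_*^2\Bigl[1-\frac65\,2^{2/3}\vartheta+O(d^{-3/5})\Bigr]<\gamma ,
\end{equation}
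because $\frac65\,2^{2/3}>\frac{10}{7}$. By Eq.~\eqref{eq:inter}, $P_\lc(\Psi,\caS_r)<(r+1)\gamma$ in this range. \qed

\end{document}
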